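\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Lop}{{\rm L}}
\newcommand{\Top}{{\rm T}}
\newcommand{\dint}{{\rm d}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Form}{\widehat{\mathscr{P}}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact admissibility conditions for L\'evy-driven\\ innovation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the innovation model $\Lop s=w$ has a stationary solution in the space of tempered distributions. The dimension, the shift-invariant operator $\Lop$ and the tempered L\'evy noise $w$ are arbitrary. The solution is not assumed to have moments, to be causal, or to be a function of the noise. We prove that, up to a centering of $w$, a stationary solution exists if and only if the Fourier inverse of $\Lop^\ast$ maps test functions into an Orlicz space determined by the L\'evy measure. Every stationary solution is then the sum of a canonical linear solution and a homogeneous solution that is independent of the noise. The same method gives the exact condition for fractional and rational models and for solutions with stationary increments of any order. It rests on the fact that a stationary tempered field whose spectrum has measure zero is independent of every L\'evy noise with which it is jointly stationary. We also show that the characteristic functional of Unser, Tafti and Sun is admissible whenever the integral that defines it converges absolutely.
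\end{abstract}

\section{Introduction}

An innovation model describes a random signal $s$ through an equation $\Lop s=w$, where $\Lop$ is linear and shift-invariant (LSI) and $w$ is a white L\'evy noise with exponent $f$. Unser, Tafti and Sun \cite{UTS} solve it by choosing a left inverse $\Top$ of $\Lop^\ast$ and forming
\begin{equation}\label{eq:form}
\Form_s(\varphi)=\exp\Big(\int f\big(\Top\varphi(x)\big)\,\dint x\Big).
\end{equation}
Their admissibility theorem \cite[Theorem 3]{UTS} gives two sufficient conditions for \eqref{eq:form} to define a process. Either $\Top$ is continuous on the Schwartz space, or it is continuous into $L_p$ and $|f(u)|+|uf'(u)|\le C|u|^p$ for some $p\ge1$.

These conditions have since been relaxed considerably. Fageot, Amini and Unser \cite{FAU} reached exponents $p<1$, and Dalang and Humeau \cite{DH17} identified the noises that are tempered. Fageot and Humeau \cite{FH} showed that it suffices for $\Top$ to be continuous into the Rajput--Rosi\'nski space \cite{RR} of $w$-integrable functions. Berger \cite{B1,B2} constructed stationary solutions of large classes of partial differential equations, and Dalang and Humeau \cite{DH19} studied the heat, wave and Poisson equations with stable noise.

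These works construct solutions of the form $\langle s,\varphi\rangle=\langle w,\Top\varphi\rangle$. When that stochastic integral diverges, they leave open whether the equation has a stationary solution of some other kind. Converse statements are known in special settings: for solutions with finite variance, by the classical spectral argument; for CARMA processes on the line \cite{BL}; and, on a lattice, for solutions that are assumed linear or causal \cite{Dra}. We know of no converse in dimension $d\ge2$ without a restriction of this type. This paper supplies one. Its contributions are the following.
\begin{enumerate}
\item A necessary and sufficient condition for $\Lop s=w$ to have a stationary tempered solution, up to a centering of the noise (Theorem \ref{th:L}). It applies to every LSI operator, every tempered L\'evy noise and every dimension. Theorem \ref{th:H} gives the corresponding result for general transfer functions.
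\item A description of all stationary solutions. Each is a canonical linear solution plus a homogeneous term that is independent of $w$.
\item The exact condition for solutions with stationary increments of order $r$ (Proposition \ref{prop:inc}), with sharp moment thresholds for fractional L\'evy fields.
\item A version of \cite[Theorem 3]{UTS}, for operators that need not be shift-invariant, with no growth or smoothness condition on $f$ (Theorem \ref{th:T}). This part is close to \cite{FH}. Its construction is used for the existence half of the results above.
\end{enumerate}

Section II explains the difficulty on an example, and Section III fixes the notation. Section IV states the main results. Section V treats stationary increments and some classical equations. The longer proofs are in the appendices.

\section{Motivation: the Poisson equation}

Consider $\Delta s=w$ on $\R^d$ with Gaussian noise. A stationary solution of finite variance would have a spectral density proportional to $|\omega|^{-4}$, so there is none for $d\le4$. (See \cite{SWY} for second-order obstructions of this kind for point processes.)

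This argument says nothing about solutions with heavy tails, and such solutions can defy moment computations. Tsirelson \cite{Tsi} constructed a stationary vector field whose divergence is identically $1$. Slutsky, Sodin and Wennman \cite{SSW} constructed a Borel right inverse of the Laplacian on non-periodic distributions that commutes with shifts. Applied to $w$, it yields a stationary solution of $\Delta s=w$ in $\mathcal{D}'(\R^d)$ for $d=2,3,4$ as well.

The answer therefore depends on the growth that is allowed. In the tempered setting of \cite{UTS}, we shall find that $\Delta s=w$ has a stationary solution exactly when $d\ge5$ and the noise is centered with a finite moment of order $d/(d-2)$. The reason is that a stationary tempered solution of the \emph{homogeneous} equation has too few degrees of freedom to depend on the noise. Second differences of solutions, taken with respect to the noise, are homogeneous. As a result, each jump of the noise produces a deterministic response, and we identify that response with a Green function.

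\section{Mathematical background}

\subsection{Functional context}

We write $\Sw$ for the real Schwartz space on $\R^d$ and $\Sw'$ for its dual. We put $\tau_y\varphi=\varphi(\cdot-y)$ and $\hat\varphi(\omega)=\int\varphi(x)e^{-j\omega\cdot x}\dint x$, where $j^2=-1$. The \emph{spectrum} of $u\in\Sw'$ is the support of $\hat u$. With the Hermite functions $h_\bn$, $\bn\in\mathbb{N}^d$, let
\[
\|u\|_k^2=\sum_\bn(1+|\bn|)^{2k}\langle u,h_\bn\rangle^2\in[0,\infty],\qquad k\in\Z .
\]
These norms define the topology of $\Sw$, and each $u\in\Sw'$ has $\|u\|_{-k}<\infty$ for some $k$. For $k\ge0$ there is a constant $C\ge1$ such that
\begin{equation}\label{eq:shift}
\|\tau_yu\|_{-k}\le C_y\|u\|_{-k},\qquad C_y=C(1+|y|)^{2k}.
\end{equation}

An \emph{LSI operator} is a continuous linear map $\Lop:\Sw\to\Sw$ that commutes with shifts. It is a Fourier multiplier with a smooth symbol $\hat L$, and it extends to $\Sw'$. The symbol of $\Lop^\ast$ is $\hat L(-\omega)=\overline{\hat L(\omega)}$.

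A \emph{process} is a random element $s$ of $\Sw'$. Its characteristic functional $\Form_s(\varphi)=\E\{e^{j\langle s,\varphi\rangle}\}$ is continuous and positive-definite. A family of processes is \emph{stationary} if its joint law is invariant under simultaneous shifts.

\subsection{White noise processes}

A L\'evy exponent has the form
\[
f(u)=jb_1u-\frac{b_2u^2}{2}+\int\big(e^{jau}-1-jau\One_{|a|<1}\big)V(\dint a),
\]
where $b_2\ge0$, $V(\{0\})=0$ and $\int\min(1,a^2)V(\dint a)<\infty$. The associated noise $w$ is tempered if and only if $\int_{|a|>1}|a|^\epsilon V(\dint a)<\infty$ for some $\epsilon>0$ \cite{FAU,DH17}. Except in Theorem \ref{th:T}, we assume that $w$ is tempered and that $(b_2,V)\ne(0,0)$.

For $z=(x,a)\in\R^d\times(\R\setminus\{0\})$, write $\delta_z=a\,\delta(\cdot-x)$ and $\mu(\dint z)=\dint x\,V(\dint a)$. The L\'evy--It\^o decomposition \cite{AMSW,DH17} reads
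\[
w=b_1+W+\int\delta_z\,(N-\One_{|a|<1}\mu)(\dint z).
\]
Here $W$ is a centered Gaussian white noise of variance $b_2$, and $N$ is an independent Poisson measure of intensity $\mu$. Both are measurable functions of $w$ that commute with shifts. For $n\ge1$ we set
\[
w_n=W+\int_{|a|\le n}\delta_z\,(N-\mu)(\dint z),\qquad m_n=b_1+\int_{1\le|a|\le n}a\,V(\dint a).
\]
The noise $w_n$ is centered with finite variance, so $\langle w_n,g\rangle$ is defined for every $g\in L_2$. Moreover,
\begin{equation}\label{eq:wn}
\langle w_n,g\rangle+m_n\textstyle\int g\longrightarrow\langle w,g\rangle\quad\text{in probability, for } g\in\Sw .
\end{equation}

\subsection{The Orlicz space of the noise}

Define
\[
\Phi(u)=b_2u^2+\int\min(1,a^2u^2)\,V(\dint a),\qquad L_\Phi=\Big\{g:\int\Phi\big(g(x)\big)\dint x<\infty\Big\}.
\]
This is the space of \cite{RR} without its drift condition. It equals $L_2$ for noise of finite variance and $L_\alpha$ for $\alpha$-stable noise. We have $\Phi(u+v)\le2\Phi(u)+2\Phi(v)$ and $\Phi(u)\ge\Phi(1)\min(1,u^2)$. We shall also use
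\begin{equation}\label{eq:seven}
\min(1,\theta^2)\le7\int_0^1(1-\cos t\theta)\,\dint t,\qquad\text{whence}\qquad \Phi(u)\le-7\int_0^1{\rm Re}f(tu)\,\dint t .
\end{equation}

\section{Exact solvability of the innovation model}

\subsection{Admissibility of a given inverse}

We begin with the functional \eqref{eq:form}. The proof of the following result is in Appendix I.

\begin{theorem}\label{th:T}
Let $f$ be any L\'evy exponent. Let $\Top$ be a linear map from $\Sw$ to the measurable functions on $\R^d$ that is continuous for convergence in measure on bounded sets. If $f(\Top\varphi)\in L_1$ for all $\varphi\in\Sw$, then \eqref{eq:form} is the characteristic functional of a process.
\end{theorem}

The hypothesis on $f(\Top\varphi)$ only says that \eqref{eq:form} is defined. It holds in the second case of \cite[Theorem 3]{UTS}. It also holds in the first case when the noise is tempered, a proviso that is necessary there \cite{DH17}.

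\subsection{Stationary solutions for a general transfer function}

We now ask whether the model has any stationary solution, with no inverse specified in advance. Let $\Sigma=-\Sigma$ be a closed subset of $\R^d$ of Lebesgue measure zero. Let $H$ be a smooth function on $\R^d\setminus\Sigma$ with $H(-\omega)=\overline{H(\omega)}$. Rational and fractional transfer functions are of this form. Whenever $\overline H\hat\varphi\in L_2$, we write
\[
\Top\varphi=\mathcal{F}^{-1}\{\overline H\hat\varphi\}.
\]
Let $\Sw_\Sigma$ be the set of $\varphi\in\Sw$ whose spectrum is compact and disjoint from $\Sigma$. Then $\Top$ maps $\Sw_\Sigma$ into itself.

\begin{definition}\label{def:sol}
A process $s$ is a \emph{solution} for $H$ if almost surely $\hat s=H\hat w$ on $\R^d\setminus\Sigma$. Equivalently, $\langle s,\varphi\rangle=\langle w,\Top\varphi\rangle$ for all $\varphi\in\Sw_\Sigma$. It is a \emph{stationary solution} if, in addition, the pair $(s,w)$ is stationary.
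\end{definition}

\begin{definition}
The function $H$ is \emph{admissible} for $w$ if $\overline H\hat\varphi\in L_2$ and $\Top\varphi\in L_\Phi$ for every $\varphi\in\Sw$.
\end{definition}

\begin{theorem}\label{th:H}
A stationary solution for $H$ exists if and only if $H$ is admissible. In that case there are real constants $c_n$ such that the limits in probability
\begin{equation}\label{eq:sH}
\langle s_H,\varphi\rangle=\lim_{n\to\infty}\Big(\langle w_n,\Top\varphi\rangle+c_n\textstyle\int\varphi\Big),\qquad\varphi\in\Sw,
\end{equation}
define a stationary solution $s_H$. The stationary solutions are exactly the processes $s_H+Z$, where $Z$ is stationary, has spectrum in $\Sigma$, and is independent of $w$.
\end{theorem}

Necessity is proved in Appendix III and the remaining assertions in Appendix IV. The main tool is the next lemma, which is proved in Appendix II.

\begin{lemma}[Independence]\label{lem:ind}
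Let $\eta$ be a finite family of independent tempered L\'evy noises. Let $Z$ be a countable family of processes whose spectra lie almost surely in a fixed closed set $\Sigma$ of measure zero. If $(Z,\eta)$ is stationary, then $Z$ and $\eta$ are independent.
\end{lemma}

The model for this lemma is Furstenberg's theorem that systems of zero entropy are disjoint from Bernoulli shifts \cite{Fur}. When $Z$ has finite variance, it is classical that a singular spectrum implies zero entropy. Here $Z$ need not have any moment, not even a logarithmic one.

\subsection{The equation $\Lop s=w$}

For an LSI operator we can solve the equation on all of $\Sw$, and no hypothesis on the zeros of the symbol is needed.

\begin{theorem}[Exact admissibility]\label{th:L}
Let $\Lop$ be any LSI operator. The following are equivalent.
\begin{enumerate}
\item There are a stationary process $s$ and a constant $c$ such that $\Lop s+c$ has the law of $w$.
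\item $\hat L\ne0$ almost everywhere, and $H=1/\hat L$ is admissible for $w$.
\end{enumerate}
Suppose that they hold. If $\hat L(0)\ne0$, then $\Lop s_H=w$. If $\hat L(0)=0$, then $m=\lim m_n$ exists and $\Lop s_H=w-m$; if moreover the origin is an isolated zero of $\hat L$, then $c=m$ is the only possible constant in 1). In both cases, the stationary solutions of the equation satisfied by $s_H$ are the processes $s_H+Z$, where $Z$ is stationary, independent of $w$, and $\Lop Z=0$.
\end{theorem}

\begin{IEEEproof}
Put $\Sigma=\{\hat L=0\}$. Assume 1), and realize the noise as $w=\Lop s+c$. The pair $(s,w)$ is then stationary.

Suppose first that $\Sigma$ has positive measure. The points of $\Sigma$ at which $\hat L$ vanishes to finite order lie on countably many smooth hypersurfaces. Hence $\hat L$ vanishes to infinite order on a symmetric compact set $\Sigma_1$ of positive measure. Choose smooth even functions $\hat\varphi_\epsilon$ with values in $[0,1]$ that equal $1$ on $\Sigma_1$, are supported within distance $2\epsilon$ of $\Sigma_1$, and satisfy $|\partial^\beta\hat\varphi_\epsilon|\le C_\beta\epsilon^{-|\beta|}$. By Taylor's formula, $\Lop^\ast\varphi_\epsilon\to0$ in $\Sw$ as $\epsilon\to0$. Thus $\langle w-c,\varphi_\epsilon\rangle=\langle s,\Lop^\ast\varphi_\epsilon\rangle\to0$ almost surely, and \eqref{eq:seven} gives $\int\Phi(\varphi_\epsilon)\to0$. The $\varphi_\epsilon$ are uniformly bounded, so $\|\varphi_\epsilon\|_{L_2}\to0$. This contradicts $\int|\hat\varphi_\epsilon|^2\ge|\Sigma_1|$.

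Therefore $\Sigma$ is a null set, and $s$ is a stationary solution for $H=1/\hat L$ driven by $w-c$. The noises $w$ and $w-c$ have the same $\Phi$, so Theorem \ref{th:H} gives 2).

Conversely, assume 2). We have $\Top\Lop^\ast\psi=\psi$ for $\psi\in\Sw$, so \eqref{eq:wn} and \eqref{eq:sH} give
\[
\Lop s_H-w=\lim_{n\to\infty}\big(\hat L(0)c_n-m_n\big).
\]
In particular, this limit exists. If $\hat L(0)=0$, it equals $-m$. If $\hat L(0)\neq0$, it is zero, because the constant $\Lop s_H-w$ has its spectrum in $\Sigma$ and $0\notin\Sigma$. This proves 1). The description of all solutions follows from Theorem \ref{th:H}.

Finally, let $0$ be an isolated zero, and let $s$ be stationary with $\Lop s=w-c$. The process $Z=s-s_H$ is stationary, has spectrum in $\Sigma$, and satisfies $\Lop Z=m-c$. Take $\varphi\in\Sw$ with $\int\varphi=1$ whose spectrum meets $\Sigma$ only at $0$. Then $Z\ast\varphi$ is a random polynomial. It is stationary, hence constant, because a nonconstant polynomial tends to infinity in modulus along almost every ray. So $m-c=\Lop(Z\ast\varphi)=0$.
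\end{IEEEproof}

\section{Generalized L\'evy fields and examples}

\subsection{Stationary increments}

L\'evy processes are not stationary, but their derivatives are. Accordingly, we say that a solution $s$ has \emph{stationary increments of order $r$} if the family formed by $w$ and the $\partial^\alpha s$, $|\alpha|=r$, is stationary.

\begin{proposition}\label{prop:inc}
Let $0\in\Sigma$ and $r\ge1$. A solution for $H$ with stationary increments of order $r$ exists if and only if $H_\alpha=(j\omega)^\alpha H$ is admissible for every $|\alpha|=r$.
\end{proposition}

\begin{IEEEproof}
If $s$ is such a solution, then $\partial^\alpha s$ is a stationary solution for $H_\alpha$, and Theorem \ref{th:H} applies.

Conversely, let $\Top_\alpha$ and $s_\alpha=s_{H_\alpha}$ be the operators and the solutions attached to the $H_\alpha$. Suppose that $\sum_\alpha\partial^\alpha\psi_\alpha=0$ with $\psi_\alpha\in\Sw$. Then $\sum_\alpha\Top_\alpha\psi_\alpha=0$. The Taylor terms of order $r$ of $\sum_\alpha\omega^\alpha\hat\psi_\alpha$ at the origin also show that $\int\psi_\alpha=0$ for each $\alpha$. By \eqref{eq:sH}, it follows that
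\begin{equation}\label{eq:compat}
\textstyle\sum_\alpha\langle s_\alpha,\psi_\alpha\rangle=0\quad\text{almost surely.}
\end{equation}

There are continuous linear maps $\Psi_\alpha:\Sw\to\Sw$ such that $\varphi=(-1)^r\sum_\alpha\partial^\alpha\Psi_\alpha\varphi$ whenever the moments of $\varphi$ of order less than $r$ vanish. To obtain them, apply Taylor's formula to $\hat\varphi$ near the origin, and use $1=\sum_\alpha(r!/\alpha!)\,\omega^{2\alpha}|\omega|^{-2r}$ away from it. Define $\langle s,\varphi\rangle=\sum_\alpha\langle s_\alpha,\Psi_\alpha\varphi\rangle$. Applying \eqref{eq:compat} to the difference of the two representations of $\varphi=(-1)^r\partial^\beta\psi$ gives $\partial^\beta s=s_\beta$ for $|\beta|=r$. So $s$ has stationary increments of order $r$. Also $\omega^\beta(\hat s-H\hat w)=0$ off $\Sigma$ for all $|\beta|=r$. Since $0\in\Sigma$, the process $s$ is a solution.
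\end{IEEEproof}

\subsection{Fractional L\'evy fields}

Left inverses of the fractional Laplacian were used in \cite{SU} to construct solutions of $(-\Delta)^{\gamma/2}s=w$. We read this equation in the sense of Definition \ref{def:sol} with $H=|\omega|^{-\gamma}$ and $\Sigma=\{0\}$, that is, modulo polynomials. The order $r=0$ refers to stationary solutions.

\begin{proposition}\label{prop:frac}
Let $d\ge2$, $\gamma>0$ and $r\ge0$. The equation $(-\Delta)^{\gamma/2}s=w$ has a solution with stationary increments of order $r$ if and only if
\[
\gamma<r+\frac d2\qquad\text{and}\qquad\int_{|a|>1}|a|^{p}\,V(\dint a)<\infty,\quad p=\frac{d}{d+r-\gamma}.
\]
\end{proposition}

\begin{IEEEproof}
The functions $H_\alpha$, $|\alpha|=r$, are locally square-integrable exactly when $\gamma<r+d/2$, and then $0<p<2$. In that case $G_\alpha=\mathcal{F}^{-1}H_\alpha$ is homogeneous of degree $-d/p$ and smooth off the origin. Hence $|\Top_\alpha\varphi(x)|\le C_\varphi(1+|x|)^{-d/p}$ for all $\varphi\in\Sw$.

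For $\alpha=(r,0,\dots,0)$, the function $H_\alpha$ is not a polynomial, so $G_\alpha$ is not supported at the origin. If $\varphi$ has compact support and integral $1$, the reverse inequality therefore holds for large $x$ in some cone. It remains to note that the integral of $\min\big(1,a^2(1+|x|)^{-2d/p}\big)$, over $\R^d$ or over the far part of a cone, is comparable to $\min(a^2,|a|^p)$.
\end{IEEEproof}

\subsection{Classical equations}

\subsubsection{Poisson equation}
The case $\gamma=2$, $r=0$ of Proposition \ref{prop:frac}, together with Theorem \ref{th:L}, proves the claim made in Section II. (For $d=1$, the function $\omega^{-2}$ is not locally square-integrable either.) Sufficient conditions of this kind appear in \cite{B1,DH19}. What is new is that no other stationary tempered solution can exist when the condition fails.

\subsubsection{Heat equation}
Let $\Lop=\partial_t-\Delta$ in $q$ space dimensions. Then $1/\hat L$ is locally square-integrable exactly when $q\ge3$. The heat kernel gives $|\Top\varphi(t,x)|\le C_\varphi(1+|t|^{1/2}+|x|)^{-q}$. For a nonzero bump $\varphi\ge0$, the reverse inequality holds on the far part of the paraboloid $|x|^2\le-t$. The computation above then yields the exponent $(q+2)/q$. Thus $\Lop s=w$ has a tempered solution that is stationary in space-time if and only if $q\ge3$, $\int_{|a|>1}|a|^{1+2/q}V(\dint a)<\infty$, and $w$ is centered.

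\subsubsection{Wave, Klein--Gordon and Helmholtz equations}
If $\hat L$ vanishes on a piece of a smooth submanifold of codimension at most $2$, then $|\hat L|$ is locally bounded by a multiple of the distance to it. So $1/\hat L$ is not locally square-integrable. These three equations therefore have no stationary tempered solution, whatever the noise and the dimension.

\section{Conclusion}

In the space of tempered distributions, and up to a centering of the noise, an innovation model has a stationary solution precisely when its Fourier inverse satisfies one Orlicz condition. Nonlinear constructions and heavy tails produce no further solutions, apart from independent homogeneous terms.

Two limitations should be stated. First, the results concern tempered solutions. By \cite{SSW}, they do not extend to $\mathcal{D}'$, and the non-tempered noises with logarithmic moments treated in \cite{BL,B1} lie outside our setting. Second, when the origin is a non-isolated zero of $\hat L$, Theorem \ref{th:L} shows that the centering $c=m$ works, but we have not proved that it is the only one.

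\appendices

\section*{Appendix I: Proof of Theorem \ref{th:T}}

\begin{lemma}\label{lem:baire}
Let $\Top$ be linear and continuous in the sense of Theorem \ref{th:T}, with $\Top\varphi\in L_\Phi$ for all $\varphi\in\Sw$. Then $\int\Phi(\Top\varphi)\to0$ as $\varphi\to0$.
\end{lemma}

\begin{IEEEproof}
The set $\{\varphi:\int\Phi(\Top\varphi)\le\epsilon\}$ is closed by Fatou's lemma and absorbing by dominated convergence. By Baire's theorem it has an interior point. Since $\Phi(u-v)\le2\Phi(u)+2\Phi(v)$, we get $\int\Phi(\Top\varphi)\le4\epsilon$ on a neighborhood of $0$.
\end{IEEEproof}

The next lemma is a form of Minlos' theorem \cite{GV}, with the usual proof by Gaussian averaging. In it, $\mu$ may be any $\sigma$-finite measure.

\begin{lemma}\label{lem:ker}
Let $\varphi\mapsto\theta_\varphi$ be a linear map from $\Sw$ to classes of $\mu$-measurable functions, such that $Q(\varphi)=\int\min(1,\theta_\varphi^2)\dint\mu\to0$ as $\varphi\to0$. Then there are a measurable map $z\mapsto K_z\in\Sw'$ and an integer $k\ge0$ such that $\theta_\varphi(z)=\langle K_z,\varphi\rangle$ almost everywhere for each $\varphi$, and
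\[
\int\min\big(1,\|K_z\|_{-k}^2\big)\,\mu(\dint z)<\infty .
\]
\end{lemma}

\begin{IEEEproof}
Given $\epsilon>0$, choose $p\ge0$ and $\lambda>0$ such that $Q\le\epsilon$ on $\{\|\varphi\|_p\le\lambda\}$. Since $Q(t\varphi)\le t^2Q(\varphi)$ for $t\ge1$, we have $Q(\varphi)\le\epsilon(1+\|\varphi\|_p^2/\lambda^2)$ for all $\varphi$. Put $k=p+d$ and $\sigma_k^2=\sum_\bn(1+|\bn|)^{-2k}\theta_{h_\bn}^2$. Apply the inequality to
\[
\varphi=\lambda\sum_{|\bn|\le M}\xi_\bn(1+|\bn|)^{-k}h_\bn,
\]
where the $\xi_\bn$ are independent standard Gaussian variables. Taking expectations and letting $M\to\infty$ gives $\int\min(1,\lambda^2\sigma_k^2)\dint\mu\le C_d\,\epsilon$. In particular, $\mu\{\sigma_k=\infty\}\le C_d\,\epsilon$.

As $\epsilon$ is arbitrary, for almost every $z$ some $\sigma_k(z)$ is finite. So $K_z=\sum_\bn\theta_{h_\bn}(z)h_\bn$ belongs to $\Sw'$, and $\|K_z\|_{-k}=\sigma_k(z)$. The identity $\theta_\varphi=\langle K_z,\varphi\rangle$ holds for finite Hermite sums and extends by continuity.
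\end{IEEEproof}

\emph{A construction.} Let $\Top$ be as in Lemma \ref{lem:baire}. Lemma \ref{lem:ker} applies to $\theta_\varphi(x,a)=a\Top\varphi(x)$ and gives $K$ and $k$. If $b_2>0$, then $\Top$ is continuous into $L_2$, and Lemma \ref{lem:ker} with $\mu=\Prob$ shows that $\varphi\mapsto\langle W,\Top\varphi\rangle$ defines a process $W_\Top$. If $b_2=0$, put $W_\Top=0$. Let $\chi(z)$ be the indicator of $\{\|K_z\|_{-k}\le1\}$, and set
\begin{equation}\label{eq:s0}
s^0=W_\Top+\int K_z\,(N-\chi\mu)(\dint z).
\end{equation}
On $\{\chi=1\}$, this is a compensated, square-integrable Poisson integral with values in a Hilbert space. On $\{\chi=0\}$, which has finite measure, it is a finite sum. Hence $s^0$ is a process, and
\begin{equation}\label{eq:cf0}
\Form_{s^0}(\varphi)=\exp\Big(-\frac{b_2}{2}\int(\Top\varphi)^2\dint x+\int\big(e^{j\theta_\varphi}-1-j\theta_\varphi\chi\big)\dint\mu\Big),
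\end{equation}
with an absolutely convergent $\mu$-integral. The Gaussian term is omitted when $b_2=0$.

\emph{Proof of the theorem.} Fix $\varphi$. The function $g(t)=-\int{\rm Re}f(t\Top\varphi)\dint x$ is finite, even and lower semicontinuous, and it satisfies $g(t+t')\le2g(t)+2g(t')$. By Baire's theorem it is bounded on some interval, hence on $[0,1]$. Now \eqref{eq:seven} gives $\Top\varphi\in L_\Phi$, so the construction applies. Put
\[
\beta(x)=b_1+\int a\big(\chi(x,a)-\One_{|a|<1}\big)V(\dint a)
\]
where this integral converges absolutely, and $\beta(x)=0$ elsewhere. For almost every $x$,
\[
f\big(\Top\varphi(x)\big)=-\frac{b_2}{2}\Top\varphi(x)^2+\int\big(e^{j\theta_\varphi}-1-j\theta_\varphi\chi\big)V(\dint a)+j\beta(x)\Top\varphi(x).
\]
Indeed, where $\Top\varphi(x)\ne0$, the integrand defining $\beta$ is a multiple of the difference of two $V$-integrable functions. It follows that $\beta\,\Top\varphi\in L_1$ for every $\varphi$. The seminorm $\varphi\mapsto\int|\beta\,\Top\varphi|$ is finite and lower semicontinuous, hence continuous. So $\ell(\varphi)=\int\beta\,\Top\varphi$ belongs to $\Sw'$. By \eqref{eq:cf0}, the characteristic functional of $s^0+\ell$ is \eqref{eq:form}. \hfill$\blacksquare$

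\section*{Appendix II: Proof of Lemma \ref{lem:ind}}

Let $F(\eta)$ be a measurable function of finitely many variables $\langle\eta_i,\psi\rangle$ with compactly supported $\psi$, such that $|F|\le1$ and $\E\{F\}=0$. Let
\[
X(x)=\big(\langle Z_{i_l},\tau_x\varphi_l\rangle\big)_{1\le l\le p},
\]
where the $\varphi_l\in\Sw$ have compact spectrum. Let $\Gamma:\R^p\to[-1,1]$ be Lipschitz with compact support. Both classes of test functions are dense in $\Sw$, so it suffices to prove that $\E\{F\,\Gamma(X(0))\}=0$. We use supremum norms throughout.

Choose $\ell$ so large that the variables $F_x=F(\tau_{-x}\eta)$, $x\in\ell\Z^d$, are independent. Put $\Lambda=\ell\Z^d\cap[-R,R]^d$ and $n=|\Lambda|$. By stationarity,
\begin{equation}\label{eq:avg}
\E\{F\,\Gamma(X(0))\}=\E\Big\{\frac1n\sum_{x\in\Lambda}F_x\,\Gamma(X(x))\Big\}.
\end{equation}

\emph{1) Approximation by a small subspace.} We claim that there are deterministic subspaces $E_R\subset(\R^p)^\Lambda$ of dimension $o(n)$ such that ${\rm dist}(X|_\Lambda,E_R)\to0$ almost surely as $R\to\infty$.

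Almost surely, $X$ is smooth, it grows polynomially along with each of its derivatives, and its spectrum lies in a fixed compact null set $\Sigma_0$. Take $\phi\in\Sw$ with integral $1$ and spectrum in the unit ball. Put $\lambda=R^{-1/2}$ and
\[
\zeta_R=\One_{[-2R,2R]^d}\ast\lambda^d\phi(\lambda\,\cdot).
\]
For every $M$, we have $|\zeta_R(x)-1|\le C_MR^{-M}$ if $|x|\le R$, and $|\zeta_R(x)|\le C_M|x|^{-M}$ if $|x|\ge3R$. Hence the periodization
\[
v_R=\sum_{i\in\Z^d}(\zeta_RX)(\cdot+8Ri)
\]
satisfies $\sup_{|x|\le R}|v_R(x)-X(x)|\to0$ almost surely.

By Poisson summation, $v_R$ is a trigonometric polynomial whose frequencies lie in $\frac{\pi}{4R}\Z^d$ and within distance $\lambda$ of $\Sigma_0$. There are $o(R^d)$ such frequencies, because the measure of the $t$-neighborhood of $\Sigma_0$ tends to $0$ with $t$. The restrictions to $\Lambda$ of the real trigonometric polynomials with these frequencies form the required space $E_R$.

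\emph{2) Counting.} Fix $0<\epsilon<1/2$. Choose $b$ such that $\Gamma(u)=0$ for $|u|>b$ and $\Prob(|X(0)|>b)\le\epsilon^2$. Let $S=\{x\in\Lambda:|X(x)|>b\}$. By Markov's inequality and part 1), with probability at least $1-\epsilon-o(1)$ we have both $|S|\le\epsilon n$ and ${\rm dist}(X|_\Lambda,E_R)<\epsilon$.

There are at most $e^{nh(\epsilon)}$ such sets $S$, where $h(\epsilon)=-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)$. For each of them, restrict $E_R$ to $\Lambda\setminus S$. The ball of radius $b+\epsilon$ in the restricted space has an $\epsilon$-net with at most $(3+2b/\epsilon)^{\dim E_R}=e^{o(n)}$ points. On the event above, $X|_{\Lambda\setminus S}$ is within $2\epsilon$ of a point of that net. The large values of $X$ need not be counted, since $\Gamma(X(x))=0$ on $S$.

We obtain a deterministic set $\mathcal{Y}\subset[-1,1]^\Lambda$ with $|\mathcal{Y}|\le e^{nh(\epsilon)+o(n)}$ and the following property. With probability at least $1-\epsilon-o(1)$, the sequence $(\Gamma(X(x)))_{x\in\Lambda}$ is within $2\epsilon\,{\rm Lip}(\Gamma)$ of an element of $\mathcal{Y}$.

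\emph{3) Large deviations.} For fixed $y\in\mathcal{Y}$, Hoeffding's inequality gives
\[
\Prob\Big(\Big|\frac1n\sum_{x\in\Lambda}F_xy_x\Big|>2\sqrt{h(\epsilon)}\Big)\le2e^{-2nh(\epsilon)}.
\]
The union of these events over $\mathcal{Y}$ has probability $o(1)$. Letting $R\to\infty$ in \eqref{eq:avg}, we find
\[
\big|\E\{F\,\Gamma(X(0))\}\big|\le\epsilon+2\epsilon\,{\rm Lip}(\Gamma)+2\sqrt{h(\epsilon)}.
\]
The right-hand side tends to $0$ with $\epsilon$. \hfill$\blacksquare$

\section*{Appendix III: Necessity in Theorem \ref{th:H}}

Let $s$ be a stationary solution, and let $\kappa(w,\cdot)$ be a regular conditional law of $s$ given $w$. By stationarity, for each $y$, the measure $\kappa(\tau_yw,\cdot)$ is almost surely the image of $\kappa(w,\cdot)$ under $\tau_y$. Suppose that several noises with the law of $w$ are obtained from a stationary family $\eta$ by maps that commute with shifts. If we draw solutions for them from $\kappa$, independently given $\eta$, the whole resulting family is therefore stationary.

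Parts 1)--3) treat the case $V\ne0$, and part 4) the Gaussian case.

\emph{1) The part of $s$ determined by the noise is additive.} For $\varphi\in\Sw$, let $A_\varphi(w)$ be the unique number $t$ such that
\[
\int\arctan\big(\langle u,\varphi\rangle-t\big)\,\kappa(w,\dint u)=0 .
\]
It is a measurable function of $w$. Directly from the definition, almost surely,
\begin{equation}\label{eq:cov}
A_{\tau_y\varphi}(\tau_yw)=A_\varphi(w),\qquad\text{and}\qquad A_\varphi(w)=\langle w,\Top\varphi\rangle\ \text{ if }\varphi\in\Sw_\Sigma .
\end{equation}

Let $\eta=(\eta_0,\eta_1,\eta_0',\eta_1')$ consist of four independent noises with exponent $f/2$. Put $w_{il}=\eta_i+\eta_l'$ for $i,l\in\{0,1\}$. Each $w_{il}$ has the law of $w$. Given $\eta$, draw independent processes $s_{il}^q$, $q\ge0$, with laws $\kappa(w_{il},\cdot)$. Let $Z$ be the family consisting of all the differences $s_{il}^q-s_{il}^0$, together with
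\[
Z_\square=s^0_{00}-s^0_{01}-s^0_{10}+s^0_{11}.
\]
Since $w_{00}-w_{01}-w_{10}+w_{11}=0$, every member of $Z$ has spectrum in $\Sigma$. By Lemma \ref{lem:ind}, $Z$ is independent of $\eta$.

The residual $\langle s^0_{il},\varphi\rangle-A_\varphi(w_{il})$ is a function of $Z$. Indeed, by the conditional law of large numbers, it is almost surely the unique zero of
\[
t\mapsto\lim_{M\to\infty}\frac1M\sum_{q=1}^M\arctan\big(\langle s^q_{il}-s^0_{il},\varphi\rangle+t\big).
\]
In particular, it is independent of $w_{il}$, which gives
\begin{equation}\label{eq:dom}
|\Form_s(\varphi)|\le\big|\E\{e^{jA_\varphi(w)}\}\big| .
\end{equation}

A random variable that is both a function of $Z$ and a function of $\eta$ is almost surely constant. We use this twice. First, $A_{\varphi+t\psi}-A_\varphi-tA_\psi$ is a linear combination of residuals, so
\begin{equation}\label{eq:lin}
A_{\varphi+t\psi}(w)-A_\varphi(w)-tA_\psi(w)\ \text{ is almost surely constant.}
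\end{equation}
Second, the alternating sum of the $A_\varphi(w_{il})$ equals $\langle Z_\square,\varphi\rangle$ minus an alternating sum of residuals, so it is constant too. It changes sign when $\eta_0$ and $\eta_1$ are exchanged. Hence, almost surely,
\begin{equation}\label{eq:rect}
A_\varphi(w_{00})-A_\varphi(w_{01})-A_\varphi(w_{10})+A_\varphi(w_{11})=0 .
\end{equation}

\emph{2) The response to a jump is deterministic.} We use the add-one-point operator of Poisson calculus \cite{LP}. Let $B$ be a set of the form $\{|x|\le M,\ |a|\ge1/M\}$ with $\mu(B)>0$. We can write
\[
w=w^B+\sum_{i=1}^{\nu}\delta_{z_i},
\]
where $w^B,\nu,z_1,z_2,\dots$ are independent, $\nu$ is Poisson with mean $\mu(B)$, and each $z_i$ has law $\mu|_B/\mu(B)$. A Poisson variable takes every nonnegative integer value with positive probability. So, for each $q\ge0$, the law of $w^B+\sum_{i\le q}\delta_{z_i}$ is absolutely continuous with respect to that of $w$. Consequently, an identity that holds almost surely for $w$ also holds almost surely for $w+\delta_z$, for $\mu$-almost every $z$. The same applies to each component of $\eta$.

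Put $D_z(w)=A_\varphi(w+\delta_z)-A_\varphi(w)$. Replace $\eta_0$ by $\eta_0+\delta_z$ in \eqref{eq:rect} and subtract \eqref{eq:rect}. This gives $D_z(w_{00})=D_z(w_{01})$. Doing the same with $\eta_1'$ gives $D_z(w_{01})=D_z(w_{11})$. But $w_{00}$ and $w_{11}$ are independent. So, for almost every $z$, the variable $D_z(w)$ is almost surely equal to a constant $\theta_\varphi(z)$, which is measurable in $z$.

By \eqref{eq:lin}, the map $\varphi\mapsto\theta_\varphi$ is linear. By \eqref{eq:cov}, $\mu$-almost everywhere,
\begin{equation}\label{eq:theta}
\theta_{\tau_y\varphi}(x+y,a)=\theta_\varphi(x,a),\qquad\text{and}\qquad\theta_\varphi(x,a)=a\Top\varphi(x)\ \text{ if }\varphi\in\Sw_\Sigma .
\end{equation}

Adding the points $z_i$ one at a time, and using absolute continuity at each step, we obtain almost surely
\[
A_\varphi(w)=A_\varphi(w^B)+\sum_{i=1}^\nu\theta_\varphi(z_i).
\]
The two terms are independent, and the second is compound Poisson. Hence \eqref{eq:dom} gives $\int_B(1-\cos\theta_\varphi)\dint\mu\le-\log|\Form_s(\varphi)|$. Let $M\to\infty$, replace $\varphi$ by $t\varphi$, and apply \eqref{eq:seven}. The result is
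\begin{equation}\label{eq:key}
\int\min(1,\theta_\varphi^2)\,\dint\mu\le7\sup_{0\le t\le1}\big(-\log|\Form_s(t\varphi)|\big).
\end{equation}
The right-hand side tends to $0$ as $\varphi\to0$. By scaling, the left-hand side is finite for every $\varphi$.

\emph{3) Identification of the response.} By \eqref{eq:key}, Lemma \ref{lem:ker} applies and yields $K_z$ and $k$. Use the first identity in \eqref{eq:theta} for a countable dense set of test functions. It shows that, for each $y$, the map $(x,a)\mapsto\tau_{-x}K_{(x,a)}$ is almost everywhere invariant under $x\mapsto x+y$. By Fubini's theorem, $K_{(x,a)}=\tau_xK^a$ almost everywhere, for some $K^a\in\Sw'$. For $V$-almost every $a$, we then have
\[
\int\min\big(1,\|\tau_xK^a\|_{-k}^2\big)\dint x<\infty .
\]

By \eqref{eq:shift}, the function $x\mapsto\|\tau_xK^a\|_{-k}$ varies by at most a fixed factor on each unit ball. It is therefore locally bounded and tends to $0$ at infinity, so it is square-integrable. Thus $x\mapsto\langle\tau_xK^a,\varphi\rangle$ is in $L_2$ for every $\varphi\in\Sw$. Its Fourier transform is $\widehat{K^a}(-\omega)\hat\varphi(\omega)$, so $\widehat{K^a}$ is a locally square-integrable function.

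The second identity in \eqref{eq:theta}, used for a countable dense subset of $\Sw_\Sigma$, gives $\widehat{K^a}=aH$ off $\Sigma$. Since $\Sigma$ is a null set, $\widehat{K^a}=aH$ almost everywhere. As $V\ne0$, we conclude that $\overline H\hat\varphi\in L_2$ and $\theta_\varphi(x,a)=a\Top\varphi(x)$ for \emph{all} $\varphi\in\Sw$. Together with the finiteness of the integral in \eqref{eq:key}, this gives $\Top\varphi\in L_\Phi$. So $H$ is admissible.

\emph{4) The Gaussian case.} Now $V=0$, $b_2>0$ and $L_\Phi=L_2$. Let $\vartheta$ be real, odd and smooth, with compact support in $\R^d\setminus\Sigma$. Define $w'$ and $Y$ by
\[
\widehat{w'}=e^{j\vartheta}\hat w,\qquad\hat Y=H(1-e^{j\vartheta})\hat w .
\]
The multiplier $e^{j\vartheta}$ defines a real unitary operator that fixes constants, so $w'$ has the law of $w$. Draw $s'$ from $\kappa(w',\cdot)$, independently of $s$ given $w$. Then $s-s'-Y$ has spectrum in $\Sigma$. By Lemma \ref{lem:ind}, it is independent of $w$, and hence of $Y$.

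The variable $\langle Y,\varphi\rangle$ is Gaussian with variance
\[
v=\frac{b_2}{(2\pi)^d}\int|H|^2\,|1-e^{j\vartheta}|^2\,|\hat\varphi|^2\,\dint\omega .
\]
Choose $b$ with $\Prob(|\langle s,\varphi\rangle|>b)\le1/4$. If $v>0$, then
\[
\frac12\le\Prob\big(|\langle s-s',\varphi\rangle|\le2b\big)\le\frac{4b}{\sqrt{2\pi v}} .
\]
So $v$ is bounded independently of $\vartheta$. Let $\vartheta\to\pi\,{\rm sign}(\omega_1)$ almost everywhere. Fatou's lemma gives $\overline H\hat\varphi\in L_2$, so $H$ is admissible. \hfill$\blacksquare$

\section*{Appendix IV: Sufficiency and classification in Theorem \ref{th:H}}

Let $H$ be admissible. By the closed graph theorem, $\Top:\Sw\to L_2$ is continuous. It commutes with derivatives, so by Sobolev's inequality it is also continuous into the bounded continuous functions. It commutes with shifts, so $\Top\varphi(x)=\langle\tau_xG,\varphi\rangle$ for some $G\in\Sw'$, and $\sup_x\|\tau_xG\|_{-k}<\infty$ for all large $k$.

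Apply the construction of Appendix I with such a $k$. Here $K_z=a\tau_xG$, and $I=\int\min(1,\|K_z\|^2_{-k})\dint\mu$ is finite. Let $s^0_n$ be defined by \eqref{eq:s0} with the integral restricted to $|a|\le n$. Then $\langle s_n^0,\varphi\rangle\to\langle s^0,\varphi\rangle$ in probability, and
\[
\langle w_n,\Top\varphi\rangle=\langle s^0_n-e_n,\varphi\rangle,\qquad e_n=\int_{|a|\le n}K_z\,\big(1-\chi(z)\big)\,\mu(\dint z).
\]
The last integral has a bounded integrand and is taken over a set of finite measure.

\emph{1) The $e_n$ converge modulo constants.} Let $\chi_y(z)$ be the indicator of $\{\|\tau_{-y}K_z\|_{-k}\le1\}$. A change of variable gives
\[
e_n-\tau_ye_n=\int_{|a|\le n}K_z\,(\chi_y-\chi)(z)\,\mu(\dint z).
\]
Where $\chi_y\ne\chi$, inequality \eqref{eq:shift} gives $C_y^{-1}\le\|K_z\|_{-k}\le C_y$. That set therefore has measure at most $C_y^2I$. Hence $e_n-\tau_ye_n$ converges as $n\to\infty$, and $\|e_n-\tau_ye_n\|_{-k}\le C_y^3I$ for all $n$.

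Fix a smooth, compactly supported $\rho$ with $\int\rho=1$, and put $c_n=\langle e_n,\rho\rangle$. We have $\int(\tau_y\rho)\varphi\,\dint y=\varphi$ and $\int\tau_{-y}\big((\tau_y\rho)\varphi\big)\dint y=\rho\int\varphi$. Therefore
\[
\langle e_n,\varphi\rangle-c_n{\textstyle\int}\varphi=\int\big\langle e_n-\tau_ye_n,\,(\tau_y\rho)\varphi\big\rangle\,\dint y .
\]
The norm $\|(\tau_y\rho)\varphi\|_k$ decays rapidly in $y$. By dominated convergence, $e_n-c_n$ converges weakly to some $e\in\Sw'$. So \eqref{eq:sH} holds with $s_H=s^0-e$. Each term of that limit is a function of $w$ that commutes with shifts, so the same is true of $s_H$. In particular, $(s_H,w)$ is stationary.

\emph{2) The process $s_H$ is a solution.} For $\varphi\in\Sw_\Sigma$, equations \eqref{eq:wn} and \eqref{eq:sH} give
\[
\langle s_H,\varphi\rangle-\langle w,\Top\varphi\rangle=\lim_{n\to\infty}\Big(c_n{\textstyle\int}\varphi-m_n{\textstyle\int}\Top\varphi\Big).
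\]
If $0\in\Sigma$, both integrals vanish. If $0\notin\Sigma$, the right-hand side equals $c^\ast\int\varphi$, where $c^\ast=\lim(c_n-H(0)m_n)$. Replacing $c_n$ by $c_n-c^\ast$ makes it vanish.

\emph{3) Classification.} Let $s$ be any stationary solution. Then $Z=s-s_H$ has spectrum in $\Sigma$, and $(Z,w)$ is stationary. By Lemma \ref{lem:ind}, $Z$ is independent of $w$. Conversely, if $Z$ is stationary, independent of $w$, and has spectrum in $\Sigma$, then $s_H+Z$ is a stationary solution. \hfill$\blacksquare$

\end{document}
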